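# Segal's machine and units of ring spectra for compact Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a finite group $G$, Santhanam identified equivariant $E_\infty$-spaces with special equivariant $\Gamma$-spaces, delooped the very special ones, and so constructed the unit spectrum of an $E_\infty$ ring $G$-spectrum. We treat all compact Lie groups. We define $\Gamma$-spaces indexed on homogeneous spaces and prove that the very special ones are equivalent to connective $G$-spectra, for every universe, including the complete one. We extend the comparison with operads to all $N_\infty$-operads. Finally, we show that units deloop for rings that are complete at the finite subgroups, while the units of the sphere spectrum have no genuine delooping compatible with their norms when $\dim G>0$.

## 1. Introduction

Throughout, $G$ is a compact Lie group and subgroups are closed. A $G$-spectrum is *genuine* if it is indexed on a complete universe.

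### Previous results

For finite $G$, Shimakawa [Sh] and Costenoble–Waner [CW] built the Segal and operadic infinite loop space machines. Santhanam [Sa] proved that their inputs are Quillen equivalent and constructed $gl_1R$; see also Kong–May–Zou [KMZ]. Still for finite $G$, Marc [Ma1, Ma2] identified algebras over Rubin's $N_\infty$-operads with incomplete Mackey functors in spaces.

For $\dim G>0$, the strongest results I know are the following.

* May–Merling–Osorno [MMO] construct and compare both machines for $E_\infty$-operads. They deloop only by representations whose isotropy groups have finite index. For connected $G$, these are the trivial representations.
* Blumberg [Bl] shows that ordinary equivariant $\Gamma$-spaces cannot model genuine connective spectra. He characterizes the functors on *all* finite $G$-complexes that give $\Omega$-spectra, by excision and a Wirthmüller condition for all complexes. The values on representation spheres are thus part of his input. He suggests that a recognition principle should use a $\Gamma$-category containing all orbits.
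* Cnossen [Cn] characterizes the category of genuine $G$-spectra by a universal property involving Wirthmüller isomorphisms.
* Schwede [Sch, 5.1.17] constructs units, with their finite-index norms, for all compact Lie groups.

We carry out Blumberg's suggestion.

### Definitions

We work with ∞-categories. Let $\mathcal S$ denote spaces, $\mathrm{Orb}$ the orbit ∞-category of $G$, and $\mathcal S^G=\mathcal P(\mathrm{Orb})$ the ∞-category of $G$-spaces. For $B\in\mathcal S^G$, let $\mathcal S_*(B)$ denote the pointed objects of $\mathcal S^G_{/B}$. Thus $\mathcal S_*(G/H)=\mathcal S^H_*$.

Let $\mathcal A\to\mathrm{Orb}^{op}$ be the cocartesian fibration classified by $\mathcal S_*(-)$. An object is a pair $(H,A)$, where $A$ is a based $H$-space. A morphism $(H,A)\to(K,A')$ consists of a map $f:G/K\to G/H$ and a based $K$-map $f^*A\to A'$. We call the functors $f^*$ *restrictions*.

We use two notions of *admissible* orbit $H/K$, for $K\le H\le G$.

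* For a $G$-universe $U$, the orbit is admissible if it embeds $H$-equivariantly in $U$.
* For an $N_\infty$-operad $\mathcal O$, the orbit is admissible if it is finite and $\mathcal O(H/K)^H\neq\emptyset$. Here $\mathcal O(S)$ denotes the space of operations with input set $S$, with the diagonal action.

An $N_\infty$-operad [BH] means a $\Sigma$-free operad in Hausdorff $G$-spaces such that $\mathcal O(n)^G\ne\emptyset$, and $\mathcal O(n)^\Lambda$ is empty or weakly contractible for each $\Lambda\le G\times\Sigma_n$. It is an $E_\infty$-operad if all finite orbits are admissible. In both cases, every orbit in a restriction of an admissible orbit is admissible.

Let $\Gamma^\circ(H)\subset\mathcal S_*^H$ be the full subcategory of objects $S_+$, where $S$ is a finite disjoint union of admissible $H$-orbits. Let $\Gamma(H)$ consist of the $M_+$, where $M$ is a finite disjoint union of restrictions to $H$ of admissible orbits of subgroups containing $H$. The $\Gamma(H)$ form a full subcategory $\Gamma\subset\mathcal A$ closed under restriction. We denote it by $\Gamma_U$ or $\Gamma_{\mathcal O}$, and by $\Gamma_{\rm fin}$ when $\mathcal O$ is $E_\infty$.

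For $X:\Gamma\to\mathcal S$, write $X_H=X(H,-)$ and define its *prolongation* by
$$\hat X_H(A)=\operatorname*{colim}_{(S_+\to A)\in\Gamma^\circ(H)_{/A}}X_H(S_+).$$
For an orbit $H/K$, let $L=T_{eK}(H/K)$. Let $c:H/K_+\to S^L$ be the $K$-map that collapses the complement of a small disc around $eK$.

**Definition.** A *$\Gamma$-space* is a functor $X:\Gamma\to\mathcal S$. It is *special* if:

* **(S1)** each $X_H$ sends finite wedges to products;
* **(S2)** $\hat X_H(M_+)\to X_H(M_+)$ is an equivalence for all $M_+\in\Gamma(H)$;
* **(S3)** for each admissible $H/K$, the following composite is an equivalence:
$$X_H(H/K_+)\to X_K(H/K_+)\simeq\hat X_K(H/K_+)\xrightarrow{c}\hat X_K(S^L).$$

It is *very special* if, in addition, each monoid $\pi_0X_H(S^0)$ is a group. Its underlying $G$-space is $uX:G/H\mapsto X_H(S^0)$.

Condition (S2) says that the values on non-orbits are determined by the values on orbits. It is vacuous when all admissible orbits are finite.

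For $\Gamma_{\rm fin}$ we recover the notions of [Sh, Sa, MMO], in fixed-point form. Indeed, a functor $Y$ from finite based sets to $G$-spaces gives $X_H(S_+)=Y(S_+)^H$. This is an equivalence of homotopy theories, by the Dwyer–Kan form of Elmendorf's theorem [DK] applied to the objects $G\times_H\mathrm{Fin}_*(S_+,-)$.

For the circle $\mathbb T$ and a complete universe, $M$ is a union of points and circles. Then (S3) consists of Shimakawa's conditions for the finite subgroups and the conditions $X_{\mathbb T}((\mathbb T/C_n)_+)\simeq BX_{C_n}(S^0)$.

### Results

**Theorem A (recognition).** *Let $G$ be any compact Lie group and $U$ any $G$-universe. The functor*
$$E\longmapsto\big((H,M_+)\mapsto\Omega^\infty(E\wedge M_+)^H\big)$$
*is an equivalence from connective $G$-spectra indexed on $U$ to very special $\Gamma_U$-spaces. The $V$-th space of the spectrum corresponding to $X$ is $G/H\mapsto\hat X_H(S^V)$.*

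*If $X$ is only special, there is a functorial connective spectrum $E$ having these spaces whenever $V^G\ne0$. There is also a natural map $uX\to\Omega^\infty E$ that is a group completion on all fixed points.*

**Theorem B (comparison).** *Let $G$ be any compact Lie group and $\mathcal O$ any $N_\infty$-operad. The ∞-category of $\mathcal O$-algebras in topological $G$-spaces, with the $G$-weak equivalences inverted, is equivalent over $\mathcal S^G$ to the ∞-category of special $\Gamma_{\mathcal O}$-spaces.*

A special $\Gamma_{\rm fin}$-space has finite-index transfers
$$X_K(S^0)\xleftarrow{\simeq}X_H(H/K_+)\to X_H(S^0).$$
For an $E_\infty$ ring $G$-spectrum $R$, the units $GL_1R:G/H\mapsto GL_1(R^H)$ underlie a very special $\Gamma_{\rm fin}$-space (§5), whose transfers are the multiplicative norms. Let $\mathcal F$ be the family of finite subgroups.

**Theorem C (units).**

1. *If $R\to F(E\mathcal F_+,R)$ is an equivalence, there is a connective genuine $G$-spectrum $E$ with $\Omega^\infty E\simeq GL_1R$ as $\Gamma_{\rm fin}$-spaces.*
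2. *If $\dim G>0$, there is no genuine $G$-spectrum $E$ with a based $G$-equivalence $\Omega^\infty E\simeq GL_1\mathbb S_G$ that takes the transfers $\pi_{10}^e\to\pi_{10}^C$ to the norms for all finite cyclic $C\le G$.*

Theorem A is the main result. It removes the restriction on representations in [MMO], and its input involves only manifolds of dimension at most $\dim G$. Theorem B extends the comparisons of [Sa, MMO] to all $N_\infty$-operads and is a compact Lie counterpart of [Ma1]. The hypothesis of C(1) holds for Borel theories, and for every $R$ when $G$ is finite. C(2) shows that this hypothesis cannot be dropped. It also shows that an $E_\infty$-structure alone is not sufficient input for Theorem A.

All our equivalences are of ∞-categories. We do not construct model structures on $\Gamma$-spaces.

## 2. Prolongation

Let $\mathcal W(H)\subset\mathcal S^H_*$ be the closure of $\Gamma^\circ(H)$ under finite colimits. Compact smooth $H$-manifolds are finite $H$-CW complexes [Il]. Hence the $\mathcal W(H)$ form a full subcategory $\mathcal W\subset\mathcal A$ closed under restriction. It contains $\Gamma$, the spheres $S^L$ of (S3), and, in the case of a universe, all $S^V$ with $V\subset U$.

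For admissible $H/K$, the projection $G/K\to G/H$ and the collapse $c$ define a *Wirthmüller morphism*
$$(H,H/K_+)\longrightarrow(K,S^L)$$
in $\mathcal W$.

Let $\mathrm{Adm}_H$ be the ∞-category of admissible $H$-orbits. Left Kan extension embeds $\mathcal P(\mathrm{Adm}_H)_*$ fully faithfully in $\mathcal S^H_*$. This ∞-category is the free pointed cocompletion of $\mathrm{Adm}_H$. The orbits are compact projective generators, so it also equals $\mathrm{Ind}\,\mathcal W(H)$ and $\mathcal P_\Sigma(\Gamma^\circ(H))$ [HTT, 5.3.5.11, 5.5.8.22].

Consequently each $A\in\mathcal W(H)$ is the colimit of $\Gamma^\circ(H)_{/A}$. Moreover, for pointed presentable $\mathcal C$, restriction gives equivalences
$$\mathrm{Fun}^{\rm rex}(\mathcal W(H),\mathcal C)\simeq\mathrm{Fun}^{\sqcup}(\Gamma^\circ(H),\mathcal C)\simeq\mathrm{Fun}(\mathrm{Adm}_H,\mathcal C).\tag{2.1}$$
The superscripts mean preservation of finite colimits (*right exactness*) and of finite coproducts, respectively.

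**Lemma 2.1.** *Let $\mathcal V\subset\mathcal W$ be a full subcategory closed under restriction.*

*(a) Left Kan extension from $\mathcal V$ to $\mathcal W$ is computed in each fibre separately.*

*(b) Let $\mathcal G$ be a family of subgroups, and let $Z$ be defined on the part of $\mathcal V$ over $\mathcal G$. Its right Kan extension to $\mathcal V$ has value at $(H,A)$*
$$\lim_{f:G/K\to G/H,\ K\in\mathcal G}Z(K,f^*A).$$

*Proof.* Every morphism factors uniquely as a cocartesian morphism followed by a morphism in a fibre. In (a), this makes the inclusion $\mathcal V(H)_{/A}\to\mathcal V_{/(H,A)}$ a right adjoint, hence cofinal. In (b), it makes the inclusion of the cocartesian morphisms into the comma category under $(H,A)$ a left adjoint, hence initial. ∎

Let $\mathrm{CMon}$ denote commutative monoids in $\mathcal S$. We use the following standard facts (see [GGN]). This ∞-category is semiadditive. Its forgetful functor to spaces is conservative and preserves sifted colimits. The grouplike objects are closed under colimits and are equivalent to connective spectra.

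**Proposition 2.2.** *Prolongation identifies $\Gamma$-spaces satisfying (S1) and (S2) with functors $Y:\mathcal W\to\mathrm{CMon}$ that are right exact on each fibre. The special ones correspond to those $Y$ that invert the Wirthmüller morphisms. Among these, the very special ones correspond to those with all values grouplike.*

*Proof.* By Lemma 2.1(a) and transitivity of Kan extensions, $\Gamma$-spaces satisfying (S2) are the same as functors $\hat X:\mathcal W\to\mathcal S$ for which each $\hat X_H$ is left Kan extended from $\Gamma^\circ(H)$.

Consider a right exact functor $\mathcal W(H)\to\mathrm{CMon}$. Its underlying functor to spaces sends wedges to products. It is also left Kan extended from $\Gamma^\circ(H)$, because $\Gamma^\circ(H)_{/A}$ has finite coproducts and is therefore sifted.

Conversely, suppose that $X$ satisfies (S1) and (S2). The formula $S_+\mapsto(n_+\mapsto X_H(n_+\wedge S_+))$ lifts $X_H|_{\Gamma^\circ(H)}$ to a coproduct-preserving functor to $\mathrm{CMon}$. By (2.1), this has a right exact extension. By the preceding paragraph, its underlying functor is $\hat X_H$.

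It remains to lift all fibres at once. Call a functor on $\mathcal W$ *additive* if it sends finite wedges in each fibre to products. We claim that forgetting is an equivalence from additive functors into $\mathrm{CMon}$ to additive functors into $\mathcal S$. The formula
$$Z^\sharp(H,A)=\big(n_+\mapsto Z(H,n_+\wedge A)\big)$$
gives a section. For additive $Y:\mathcal W\to\mathrm{CMon}$, the same formula gives a functor to $\mathrm{CMon}(\mathrm{CMon})$. The two forgetful functors from this ∞-category to $\mathrm{CMon}$ are equivalences with the common section $M\mapsto M(-\wedge-)$, so they agree. Thus $Y$ is naturally recovered by applying $\sharp$ to its underlying functor, which proves the claim.

The same argument applies in a single fibre. Hence $\hat X^\sharp$ restricts to the right exact lifts found above. This proves the first assertion.

The second assertion restates (S3). For the third, suppose that all $Y_H(S^0)$ are grouplike. We induct on $(\dim H,|\pi_0H|)$, ordered lexicographically. For admissible $H/K$ with $K\neq H$, the monoid $Y_H(H/K_+)\simeq Y_K(S^L)$ is grouplike by induction. So $Y_H$ is grouplike on all admissible orbits, and hence everywhere by right exactness. ∎

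The proof applies unchanged over the orbits with isotropy in a family. It also allows $\Gamma$ to be replaced by any full subcategory of $\mathcal W$ that is closed under restriction and contains the $\Gamma^\circ(H)$.

## 3. Proof of Theorem A

Fix $U$. For a $G$-space $B$, let $\mathrm{Sp}(B)$ be obtained from $\mathcal S_*(B)$ by inverting the spheres $S^V$, $V\subset U$, under the smash product. It is the ∞-category of $\Omega$-spectra, that is, the limit of copies of $\mathcal S_*(B)$ along the functors $\Omega^V$ ([Ro, Cor. 2.22]; see also [GM, App. C] and [Cn]). We use three standard facts.

**(F1)** $\mathrm{Sp}(G/H)$ is the ∞-category of $H$-spectra indexed on $U$. It is compactly generated by the objects $\Sigma^\infty H/K_+$ for all $K\le H$. Moreover,
$$\pi_n^H\Sigma^\infty A=\operatorname{colim}_{V\subset U}[S^{n+V},S^V\wedge A]^H.$$

**(F2)** The functor $\mathrm{Sp}(-)$ sends colimits to limits. For a family $\mathcal G$ and $j:E\mathcal G\to\mathrm{pt}$, the right adjoint $j_*$ of $j^*$ is fully faithful. These statements hold for $\mathcal S_*(-)$, and they pass to the limit because $\Omega^V$ commutes with restrictions and their right adjoints.

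**(F3)** If $H/K$ embeds in $U$, then for each $H$-spectrum $E$ the adjoint of $E\wedge c$ is an equivalence
$$E\wedge H/K_+\xrightarrow{\simeq}\mathrm{Coind}_K^H(E\wedge S^L).$$
This is the Wirthmüller isomorphism [LMS, II.6]; see also [Sch, §3.2] for complete universes.

Put $\mathcal W_B=\mathcal W\times_{\mathrm{Orb}^{op}}(\mathrm{Orb}_{/B})^{op}$. Let $\mathcal L(B)$ be the ∞-category of functors from $\mathcal W_B$ to ordinary spectra that are right exact on each fibre and invert all morphisms lying over Wirthmüller morphisms. It is stable, and its colimits are computed pointwise.

The functor $\mathcal L(-)$ sends colimits to limits. Indeed, $\mathcal W_B$ is the unstraightening of $C\mapsto\mathrm{Map}^G(C,B)\times\mathcal W(C)$. Unstraightening is a weighted colimit [GHN], so $B\mapsto\mathcal W_B$ preserves colimits. The defining conditions can be checked on the terms of a colimit, since every map from an orbit to $\operatorname{colim}B_i$ factors through some $B_i$.

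By (F2), an object $E\in\mathrm{Sp}(B)$ is a compatible family of spectra over the orbits mapping to $B$. Define
$$h_B:\mathrm{Sp}(B)\to\mathcal L(B),\qquad h_B(E)(f:G/H\to B,\ A)=(f^*E\wedge A)^H.$$
Fixed points are coherently functorial here, as the relative right adjoint of the unit functors from spectra to the $\mathrm{Sp}(G/H)$. By (F3), $h_B$ takes values in $\mathcal L(B)$. It preserves colimits and is natural in $B$.

**Theorem 3.1.** *The functor $h_B$ is an equivalence for every $G$-space $B$.*

The proof uses isotropy separation, as does Nardin's proof of the corresponding result for finite groups [Na].

*Proof.* Both sides send colimits to limits, so it suffices to treat orbits. The functor $h_{G/H}$ is $h_{\rm pt}$ for the group $H$. By induction on $(\dim G,|\pi_0G|)$, we may assume that it is an equivalence for all $H$ in the family $\mathcal P$ of proper subgroups. Then $h_{E\mathcal P}$ is an equivalence. Write $h=h_{\rm pt}$ and $j:E\mathcal P\to\mathrm{pt}$.

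*Step 1. If $E=j_*E'$, then $hE$ is right Kan extended from $\mathcal W_{E\mathcal P}$.*

By Lemma 2.1(b) and (F2), we must show that
$$(E\wedge A)^G\to\big(j_*j^*(E\wedge A)\big)^G$$
is an equivalence for $A\in\mathcal W(G)$. Both sides are right exact in $A$, so we may take $A=G/H_+$ with $G/H$ admissible. It suffices to show that $E\wedge A$ is in the image of $j_*$. For $H=G$ this is the hypothesis. For $H\ne G$ it follows from (F3), because $G/H\to\mathrm{pt}$ factors through $j$.

*Step 2. Objects concentrated at $G$.*

Let $\mathrm{Adm}'$ consist of the admissible $G$-orbits other than $G/G$. Then $\mathrm{Adm}_G$ is obtained from $\mathrm{Adm}'$ by adjoining a terminal object. For $X\in\mathcal L(\mathrm{pt})$, set
$$\Phi X=\operatorname{cofib}\Big(\operatorname*{colim}_{O\in\mathrm{Adm}'}X_G(O_+)\to X_G(S^0)\Big).$$
Let $\mathcal N\subset\mathcal L(\mathrm{pt})$ consist of the functors that vanish on $\mathcal W_{E\mathcal P}$.

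There are no morphisms from $\mathcal W_{E\mathcal P}$ to $\mathcal W(G)$. Hence each $N\in\mathcal N$ is right Kan extended from $\mathcal W(G)$. Since $N$ inverts Wirthmüller morphisms, $N_G$ vanishes on $\mathrm{Adm}'$. By (2.1), we obtain an equivalence of mapping spectra
$$\mathrm{map}(X,N)\simeq\mathrm{map}(\Phi X,N_G(S^0)).\tag{3.1}$$
On $\mathcal N$ we have $\Phi N=N_G(S^0)$, so $\Phi|_{\mathcal N}$ is fully faithful.

Let $Z=\operatorname{colim}_{O\in\mathrm{Adm}'}O$ in $\mathcal S^G$, and let $\Theta$ be the cofibre of $Z_+\to S^0$. Then $\Phi hD=(D\wedge\Theta)^G$ for every $G$-spectrum $D$.

We have $\Theta^G=S^0$. For $G/H\in\mathrm{Adm}'$, the space $Z^H$ is the colimit of a corepresentable functor, so it is contractible and $\Theta^H\simeq *$. For $V\subset U$, the sphere $S^V$ is built from $S^{V^G}$ by attaching cells whose orbits lie in $\mathrm{Adm}'$. Therefore, by (F1), passage to fixed points gives an isomorphism
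$$\pi_*\Phi h(\Sigma^\infty A)\cong\pi_*^s(A^G)\tag{3.2}$$
for every based $G$-space $A$.

*Step 3. The functor $h$ is fully faithful.*

We show that $\mathrm{map}(D,E)\to\mathrm{map}(hD,hE)$ is an equivalence. The fibre of $E\to j_*j^*E$ is killed by $j^*$. So it suffices to treat the two cases $E=j_*E'$ and $j^*E=0$.

In the first case, Step 1 identifies our map with
$$\mathrm{map}(j^*D,j^*E)\to\mathrm{map}(h_{E\mathcal P}j^*D,h_{E\mathcal P}j^*E).$$
This is an equivalence by induction.

In the second case, $hE\in\mathcal N$. By (3.1), our map becomes
$$\mathrm{map}(D,E)\to\mathrm{map}(\Phi hD,E^G).$$
Both sides send colimits in $D$ to limits, so we may take $D=\Sigma^\infty G/H_+$. If $H\neq G$, the source vanishes by assumption and the target vanishes by (3.2). If $H=G$, then (3.2) shows that the unit $\mathbb S\to\Phi hD$ is an equivalence. Under this equivalence our map is the identity of $E^G$.

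*Step 4. The functor $h$ is essentially surjective.*

For an ordinary spectrum $Y$, the object $h(Y\otimes\Sigma^\infty\widetilde E\mathcal P)$ lies in $\mathcal N$. By (3.2) and preservation of colimits, its image under $\Phi$ is $Y$. Since $\Phi|_{\mathcal N}$ is fully faithful, all of $\mathcal N$ is in the essential image of $h$.

Now let $X\in\mathcal L(\mathrm{pt})$. By induction, its restriction to $\mathcal W_{E\mathcal P}$ is $h_{E\mathcal P}E'$ for some $E'$. By Step 1, this identification extends to a map $X\to h(j_*E')$, whose fibre lies in $\mathcal N$. The essential image of a fully faithful exact functor is closed under extensions, so it contains $X$. ∎

*Proof of Theorem A.* By Proposition 2.2, very special $\Gamma_U$-spaces are equivalent to the objects of $\mathcal L(\mathrm{pt})$ with connective values.

If $hE$ has connective values, then all $E^H$ are connective, which means that $E$ is connective. Conversely, suppose $E$ is connective. Induction on $H$ using (F3), exactly as at the end of Proposition 2.2, shows that all values of $hE$ are connective. Theorem 3.1 now gives the equivalence. It identifies $\hat X_H(S^V)$ with $\Omega^\infty(E\wedge S^V)^H$, naturally in $G/H$.

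If $X$ is only special, compose the associated functor $Y:\mathcal W\to\mathrm{CMon}$ with group completion. Group completion preserves colimits, so the result is $hE$ for a connective $E$. If $V^G\ne0$, then $S^V$ is a suspension in $\mathcal W(H)$. Thus $Y_H(S^V)$ is a suspension in $\mathrm{CMon}$. It is therefore connected, and group completion does not change it. ∎

## 4. Proof of Theorem B

We use the categories of operators of May–Thomason [MT] and the following consequence of the Barr–Beck theorem [HA, 4.7.3.16].

Suppose $\nu:\mathcal C\to\mathcal C'$ commutes with forgetful functors to $\mathcal S^G$. Assume that both categories have geometric realizations, and that both forgetful functors are conservative right adjoints preserving them. If the induced comparison of free objects is an equivalence, then $\nu$ is an equivalence.

Call a finite $H$-set $S$ admissible if $\mathcal O(S)^H\ne\emptyset$. Admissible sets are closed under restriction. Composition with points of $\mathcal O(0)^G$ and $\mathcal O(2)^G$ gives closure under subobjects and disjoint unions. Thus $S$ is admissible exactly when its orbits are. Operadic composition also shows that $H\times_KS$ is admissible whenever $H/K$ and the $K$-set $S$ are.

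*Step 1. The functor $\nu$.*

Define a topological category $\mathcal D$. Its objects are finite $G$-coverings $S\to B$ of orbits with admissible fibres. A morphism $(S\to B)\to(T\to C)$ consists of:

* a $G$-map $f:C\to B$;
* an equivariant family of based maps $\phi_x:(S_{f(x)})_+\to(T_x)_+$, for $x\in C$;
* an equivariant family of operations $o_t\in\mathcal O(\phi_x^{-1}t)$, for $t\in T_x$.

Such data are determined by their values at one point $x$, and are topologized accordingly. Composition is operadic composition.

Omitting the operations gives the Grothendieck construction of the functor that sends an orbit to its category of based admissible coverings. This is a model for $\Gamma_{\mathcal O}$. On mapping spaces, $\mathcal D\to\Gamma_{\mathcal O}$ is a fibre bundle with fibres
$$\prod_{[t]\in T/G}\mathcal O(\phi^{-1}t)^{G_t}.$$
Each $\phi^{-1}t$ is a subobject of a restriction of an admissible set, so these fibres are weakly contractible. Hence $\mathcal D\simeq\Gamma_{\mathcal O}$.

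An algebra $A$ defines a continuous functor $(S\to B)\mapsto\mathrm{Map}^G(S,A)$ on $\mathcal D$, and hence a $\Gamma_{\mathcal O}$-space $\nu A$. The maps in (S1) and (S3) are represented using identity operations, and they are homeomorphisms. So $\nu A$ is special, with $u\nu A=A$. The construction preserves weak equivalences.

*Step 2. Free special $\Gamma_{\mathcal O}$-spaces.*

Specialness says exactly that
$$X_H(S_+)\simeq\prod_{[s]\in S/H}X_{H_s}(S^0).$$
Thus $u$ is conservative. Special objects are closed under pointwise sifted colimits, so $u$ preserves geometric realizations.

We compute its left adjoint by the method of Chu–Haugseng [CH]. Let $\Pi\subset\Gamma_{\mathcal O}$ be the subcategory of *inert* morphisms, those for which every $\phi^{-1}t$ is a singleton. The identity coverings span a copy of $\mathrm{Orb}^{op}$ in $\Pi$. An inert morphism from $(S\to B)$ to $(C=C)$ is the same as a $G$-map $C\to S$. So the right Kan extension of a $G$-space $Y$ to $\Pi$ is $S\mapsto\mathrm{Map}^G(S,Y)$. In particular, $X$ is special exactly when $X|_\Pi$ is right Kan extended from $uX$.

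Let $FY$ be the left Kan extension of $S\mapsto\mathrm{Map}^G(S,Y)$ from $\Pi$ to $\Gamma_{\mathcal O}$. Every morphism factors essentially uniquely as an inert morphism followed by a map of unbased coverings of a single orbit. Such maps into a fixed object therefore form a reflective, hence cofinal, subgroupoid of the comma category. This gives
$$(FY)_H(T_+)=\operatorname*{colim}_{S\to T}\mathrm{Map}^H(S,Y),\tag{4.1}$$
where the colimit runs over the groupoid of admissible $H$-sets over $T$.

For $T=T_1\sqcup T_2$, both the groupoid and the diagram split as products. For $T=\emptyset$ the colimit is a point. For admissible $T=H/K$, taking the fibre over $eK$ identifies the groupoid with that of admissible $K$-sets, by the closure properties above. Hence $FY$ is special. The two Kan extension adjunctions now give $\mathrm{Map}(FY,X)\simeq\mathrm{Map}(Y,uX)$ for special $X$.

*Step 3. Realizations of algebras.*

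We work in compactly generated weak Hausdorff spaces. Let
$$\mathbb OY=\coprod_n\mathcal O(n)\times_{\Sigma_n}Y^n$$
be the free algebra. Consider a pushout $A\to A'$ of $\mathbb Oi$, where $i$ is the inclusion $G/H\times S^{m-1}\to G/H\times D^m$.

The standard filtration [WY, §4.3] writes the underlying map as a sequential composite of pushouts of maps $\mathcal O_A(k)\times_{\Sigma_k}i^{\square k}$. Here $\mathcal O_A$ is the enveloping operad and $i^{\square k}$ is the iterated pushout product. The latter is the product of $(G/H)^k$ with the boundary inclusion of $(D^m)^k$, so it is a $(G\times\Sigma_k)$-equivariant Hurewicz cofibration. Thus relative cell complexes of algebras, and their retracts, are Hurewicz $G$-cofibrations.

The small object argument therefore applies. All $G$-spaces are fibrant and algebras have path objects $A^{[0,1]}$. Quillen's path object argument gives a simplicial model structure on algebras, with weak equivalences and fibrations created in $G$-spaces. Its forgetful functor induces a conservative right adjoint of ∞-categories.

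Any simplicial object in the ∞-category of algebras can be represented by a strict one [Ci, 7.9.8]. Take this representative $A_\bullet$ to be Reedy cofibrant, so that its realization in algebras computes its colimit.

This realization agrees with the realization in $G$-spaces. Indeed, the latter preserves finite products, so its adjunction with $A\mapsto A^{\Delta^\bullet}$ lifts to algebras. The degeneracies of $A_\bullet$ are cofibrations of algebras, and hence Hurewicz $G$-cofibrations. Each $A_\bullet^H$ is therefore a good simplicial space. Fixed points commute with realization [Sch, B.1], so $|A_\bullet|^H=|A_\bullet^H|$ is its homotopy colimit. Thus the forgetful functor preserves geometric realizations. For finite groups, compare [Ma2].

*Step 4. Comparison of free objects.*

Let $Y$ be a $G$-CW complex. The group $\Sigma_n$ acts freely on the Hausdorff space $\mathcal O(n)\times Y^n$. The formula for fixed points of a free quotient [Sch, B.17] gives
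$$(\mathbb OY)^H=\coprod_{[S]}\big(\mathcal O(S)^H\times\mathrm{Map}^H(S,Y)\big)/\mathrm{Aut}_H(S),$$
where $[S]$ runs over the isomorphism classes of admissible $H$-sets.

Computed in $\mathcal D$, formula (4.1) for $T$ a point is the same expression with homotopy orbits in place of orbits. The comparison $FY\to\nu\mathbb OY$ evaluates operations, so it is the projection from homotopy orbits to orbits. This is an equivalence, because each $\mathrm{Aut}_H(S)$ is a finite group acting freely on a Hausdorff space. The criterion above proves Theorem B. ∎

## 5. Proof of Theorem C

For an $E_\infty$ ring $G$-spectrum $R$, the space $\Omega^\infty R$ is multiplicatively an algebra over the linear isometries operad of a complete universe [LMS, VII]. Lift $\nu\Omega^\infty R$ to $\mathrm{CMon}$ as in §2, and take units pointwise. Taking units preserves limits. The result is therefore a very special $\Gamma_{\rm fin}$-space with underlying $G$-space $GL_1R$. This is Santhanam's construction.

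### Part (1)

Call a $G$-space $Y$ *complete* if $Y\to\mathrm{Map}(E\mathcal F,Y)$ is an equivalence. By hypothesis $\Omega^\infty R$ is complete. So is $GL_1R$, since taking units preserves limits. We prove that every very special $\Gamma_{\rm fin}$-space $X$ with $uX$ complete comes from a genuine spectrum.

Let $U$ be complete. For finite $H$ we have $\Gamma_{\rm fin}(H)=\Gamma_U^\circ(H)$. By Proposition 2.2 over $\mathcal F$ and Theorem 3.1, the part of $X$ over $\mathcal F$ comes from some $E'\in\mathrm{Sp}(E\mathcal F)$.

Put $E=j_*E'$, where $j:E\mathcal F\to\mathrm{pt}$, and set $X'_H(S_+)=\Omega^\infty(E\wedge S_+)^H$. Then $X'$ is a special $\Gamma_{\rm fin}$-space that agrees with $X$ over $\mathcal F$, and $uX'$ is complete.

By Lemma 2.1(b) and specialness, the right Kan extension of $X$ from its part over $\mathcal F$ has value
$$\mathrm{Map}^H(E\mathcal F\times S,uX)$$
at $(H,S_+)$. By completeness this is $X_H(S_+)$. The same argument applies to $X'$, so $X\simeq X'$. Replacing $E$ by its connective cover does not change $uX'$, and hence does not change $X'$. ∎

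### Part (2)

Suppose that $E$ exists. By restricting to a circle subgroup, we may assume $G=\mathbb T$. We will show that the dimension-shifting transfer of one particular class has contradictory properties.

Put $k=10$. Let $U$ be a complete universe, and let
$$Q=\operatorname*{colim}_{V\subset U}\mathrm{Map}_*(S^V,S^V),$$
based at the identity. Let $Q_e$ be the corresponding colimit over $V\subset U^{\mathbb T}$. It has trivial action, and the inclusion $\iota:Q_e\to Q$ is a nonequivariant weak equivalence.

The map $GL_1\mathbb S_{\mathbb T}\to Q$ is an inclusion of components on all fixed points. Hence, for based $\mathbb T$-complexes $A$ with connected fixed-point spaces,
$$[A,Q]^{\mathbb T}\cong[\Sigma^\infty A,E]^{\mathbb T}.\tag{5.1}$$
This is natural for unstable based $\mathbb T$-maps. We use no other naturality.

Let $\beta:S^k\to Q_e$ represent the element $\beta_1\in\pi_{10}^s$ of order $3$. Recall that $\alpha_1\beta_1$ generates $\pi_{13}^s\cong\mathbb Z/3$ [To]. Let $x\in\pi_k^eE$ be the class of $\iota\beta$.

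The operad acts on $Q$ by smash products. So the norm
$$N_n\in\pi_k(Q^{C_n})=[(\mathbb T/C_n)_+\wedge S^k,Q]^{\mathbb T}$$
of $x$ is represented by $s\mapsto\beta(s)^{\wedge n}$, with $C_n$ permuting the factors. By assumption, it corresponds to $\mathrm{tr}_e^{C_n}x$.

Let $\lambda$ be the standard complex character, and let $\rho_n:\mathbb T\to\mathbb T$ be the $n$-th power map. The Pontryagin–Thom construction for the unit circle in $\lambda$ gives a stable $\mathbb T$-map $t:S^1\to\mathbb T_+$. Precomposition with $\rho_n^*t$ is the transfer
$$\mathrm{Tr}_{C_n}^{\mathbb T}:\pi_k^{C_n}E\to\pi_{k+1}^{\mathbb T}E.$$
Transfers are transitive [Sch, §3.2]. Therefore
$$y:=\mathrm{Tr}_e^{\mathbb T}x=\mathrm{Tr}_{C_n}^{\mathbb T}N_n\qquad\text{for every }n.$$
By (5.1), we view $y$ as an element of $[S^{k+1},Q]^{\mathbb T}$.

**Claim 1.** *There is a map $z:S^{k+1}\to Q_e$ with $\mathrm{res}_{C_3}y=\mathrm{res}_{C_3}(\iota z)$.*

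The stable composite
$$\mathbb T_+\wedge S^{k+1}\to S^{k+1}\xrightarrow{t}\mathbb T_+\wedge S^k$$
is an element of $\pi^s_{k+1}(\mathbb T_+\wedge S^k)$. By Freudenthal's theorem it is represented by an unstable $\mathbb T$-map $\delta$. So (5.1) gives
$$\mathrm{res}_{C_n}y=N_n\circ\rho_n^*\delta\quad\text{in }[(\mathbb T/C_n)_+\wedge S^{k+1},Q]^{\mathbb T}.\tag{5.2}$$

For $\ell\ge1$, choose an equivariant isometry $U^{C_\ell}\cong\rho_\ell^*U$ that is the identity on $U^{\mathbb T}$. Restricting self-maps of spheres to $C_\ell$-fixed points gives a based $\mathbb T$-map $Q^{C_\ell}\to\rho_\ell^*Q$. It induces maps
$$\varphi_\ell:[\rho_\ell^*A,Q]^{\mathbb T}\to[A,Q]^{\mathbb T},$$
natural in $A$.

The $C_\ell$-fixed points of a $3\ell$-fold smash power are a $3$-fold smash power, so $\varphi_\ell N_{3\ell}=N_3$. Hence (5.2) gives
$$\mathrm{res}_{C_3}\varphi_\ell y=\varphi_\ell(\mathrm{res}_{C_{3\ell}}y)=\varphi_\ell(N_{3\ell}\circ\rho_\ell^*\rho_3^*\delta)=N_3\circ\rho_3^*\delta=\mathrm{res}_{C_3}y.$$

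By compactness, $y$ is represented by self-maps of $S^V$ for one finite-dimensional $V$. If $\ell$ exceeds the absolute values of all weights of $V$, then $V^{C_\ell}=V^{\mathbb T}$. For such $\ell$, the class $\varphi_\ell y$ factors through $\iota$. This proves Claim 1.

Next let $P=S(2\lambda)$, a free $\mathbb T$-space with $P/\mathbb T=S^2$. Since $\iota$ is a nonequivariant equivalence, for each $C\le\mathbb T$ we have
$$[P_+\wedge S^{k+1},Q]^C\cong[(P/C)_+\wedge S^{k+1},Q_e]=\pi_s^{-11}(P/C).$$
Let $\bar y\in\pi_s^{-11}(S^2)=\pi_{11}^s\oplus\pi_{13}^s$ correspond to the pullback of $y$ along $P\to\mathrm{pt}$.

**Claim 2.** *The component of $\bar y$ in $\pi_{13}^s$ is $\pm\alpha_1\beta_1$.*

Let $\tau$ be the stable composite $S^1\xrightarrow{t}\mathbb T_+\to S^0$. The class $x$ is restricted from the equivariant class $\iota\beta$. Hence $y$ is the stable composite of $\Sigma^k\tau$ with the map $S^k\to E$ corresponding to $\iota\beta$.

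Equivariant stable cohomotopy of a free complex is stable cohomotopy of its quotient [LMS, II.8]. So the pullback of $\tau$ to $P$ comes from a stable map $\bar\tau:S^2_+\wedge S^1\to S^0$. This map is the restriction to $\mathbb{CP}^1$ of the circle transfer
$$t_{h\mathbb T}:\Sigma\mathbb{CP}^\infty_+\to S^0.$$
Since $k+3\le2k-2$, it is represented by an unstable map $g:S^2_+\wedge S^{k+1}\to S^k$. Naturality of (5.1) now gives $\bar y=\beta\circ g$.

It remains to recall the classical fact that the component of $\bar\tau$ in $\pi_3^s$ is $3$-locally $\pm\alpha_1$. The map $t$ lies in a cofibre sequence
$$S^{-\lambda}\to S^0\xrightarrow{\Sigma^{-1}t}\Sigma^{-1}\mathbb T_+.$$
Thus the fibre of $t_{h\mathbb T}$ is the suspended Thom spectrum $\Sigma(\mathbb{CP}^\infty)^{-\lambda}$. Its mod $3$ Thom class $\theta$ satisfies $\mathrm P^1\theta=-c_1^2\theta\ne0$. Since $\mathrm P^1$ detects $\alpha_1$, Claim 2 follows.

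We now compare the two claims. By Claim 1, the pullback of $\bar y$ along $P/C_3\to S^2$ comes from a point. By Claim 2, the class $\alpha_1\beta_1\in\tilde\pi_s^{-11}(S^2)$ must therefore pull back to zero.

The lens space $P/C_3$ is a circle bundle over $S^2$ with Euler number $\pm3$. Its $2$-skeleton is $S^1\cup_3e^2$, and this maps to $S^2$ by the pinch map. The kernel of pullback along the pinch map is $3\pi_{13}^s=0$. This is a contradiction. ∎
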